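# Origin of the field dependence of the low-temperature specific heat of the ferromagnetic insulator Pr$_{0.8}$Ca$_{0.2}$MnO$_3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A magnetic field strongly reduces the low-temperature specific heat of Pr$_{0.8}$Ca$_{0.2}$MnO$_3$. This has been ascribed to very soft spin waves, of stiffness $D\approx15$ meV Å$^2$, partly compensated by a Schottky term. We show that the magnetization reported for the same crystal rules out such a compensation, for any stiffness and any additional subsystem whose moment decreases on warming. We then derive a nearly optimal bound, valid for any spectrum of additional two-level or Bose excitations whose energies rise with the field. With the published parameters, gapless spin waves give at most one sixth of the reduction at 13 K, and $D\geq50$ meV Å$^2$. A pair of Pr$^{3+}$ singlets split by about 70 K, carrying the measured Pr moment, supplies the remainder and yields $D\approx55$ meV Å$^2$, in line with neutron scattering on neighboring compositions. In this picture the Pr ions cause most of the reduction, and the Schottky-like excess results from subtracting too large a spin-wave term.

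---

The ferromagnetic manganites R$_{1-x}$AE$_x$MnO$_3$, where R is a rare earth and AE an alkaline earth, are metallic or insulating according to the doping and the size of these cations [1]. Their spin-wave stiffness $D$ is a direct measure of the exchange between Mn spins. It is often obtained from the decrease of the specific heat $C$ in a magnetic field, because the lattice term drops out of the difference. This requires that the other field-dependent terms be known.

In Pr$_{1-x}$Ca$_x$MnO$_3$ the method gives puzzling results. Roy *et al.* [2,3] found 22–28 meV Å$^2$ in the field-induced metal at $x=0.3$, against about 150 meV Å$^2$ from neutrons, and proposed soft spin waves on the Pr sublattice. Wahl, Hardy, Martin and Simon [4] found $15\pm3$ meV Å$^2$ in the insulator at $x=0.2$. Since the measured reduction fell short of the spin-wave law at the lowest temperatures, they added a compensating Pr Schottky term with a splitting near 10 K. They also noted that the magnetization does not follow the spin-wave law. Later neutron work gave about 60 meV Å$^2$ for insulating Pr$_{0.75}$Ca$_{0.25}$MnO$_3$ [5] and 48 meV Å$^2$ for insulating La$_{1-x}$Ca$_x$MnO$_3$ [6]. The Pr singlets were characterized in undoped PrMnO$_3$ [7,8] and in related perovskites [9,10]. To our knowledge, the calorimetry of the doped insulator has not been reconciled with these results.

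The question addressed here is how much of the field dependence of $C$ can be due to spin waves. We treat the specific heat and the magnetization together and obtain two upper bounds on the spin-wave share. The first needs no model of the other excitations. The second is stronger and allows them an arbitrary spectrum. We then show that the Pr ions have the moment needed to supply the rest.

No new measurement is reported. Our inputs are the following results of Ref. [4], all obtained on one sample.

- Between 5 and 15 K, $m(T)\equiv M(0,H)-M(T,H)$ follows a power law $T^\alpha$, with $\alpha=2.7$, 3.4 and 3.35 at 3, 4 and 5 T. The demagnetizing field $NM$ is 0.4 T.
- At 13 K, the field dependence of $C$ follows the spin-wave law with an apparent stiffness $D_{\rm app}=15\pm3$ meV Å$^2$.
- The saturation moment exceeds the Mn value by $0.5\,\mu_B$ per formula unit.

We assume that both quantities are equilibrium values for the same field direction. Energies are in kelvin, moments are in $\mu_B$ per formula unit, and the pseudocubic parameter is $a=3.85$ Å. Levels above 300 K, whose Boltzmann factors are below $e^{-20}$, are dropped throughout.

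We begin with the zero-field data. For spin waves of energy $Dq^2+2\mu_B(H-NM)$, the standard expressions are

$$
m^{\rm SW}=\kappa\,T^{3/2}\,{\rm Li}_{3/2}(e^{-y}),\qquad C^{\rm SW}=\tfrac12R\,\kappa\,T^{3/2}\,\Phi(y),\qquad \kappa=2\left(\frac{k_Ba^2}{4\pi D}\right)^{3/2}. \tag{1}
$$

Here $y=2\mu_B(H-NM)/k_BT$ and $\Phi=\frac{15}{4}{\rm Li}_{5/2}+3y\,{\rm Li}_{3/2}+y^2\,{\rm Li}_{1/2}$, with all polylogarithms taken at $e^{-y}$.

For $D=15$ meV Å$^2$, one has $\kappa=\kappa_{\rm app}=1.116\times10^{-3}$. The zero-field term $\delta T^{3/2}$ then has $\delta=23$ mJ mol$^{-1}$ K$^{-5/2}$. The zero-field fit of Ref. [4] gave $\delta=2$ in the same units, together with an abnormally low Debye temperature, below 250 K. Such fits are poorly conditioned, but they already suggest that the large magnetic term rises much faster than $T^{3/2}$.

Under a field, the Maxwell relation $\partial S/\partial H=\partial M/\partial T$ links the two measurements:

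$$
U(T)\equiv-\frac{\partial C}{\partial H}=T\,\frac{\partial^2m}{\partial T^2}. \tag{2}
$$

For spin waves it gives

$$
U^{\rm SW}=\kappa\,T^{1/2}\psi(y),\qquad \psi=\tfrac34{\rm Li}_{3/2}+y\,{\rm Li}_{1/2}+y^2\,{\rm Li}_{-1/2}=1.959-0.365y-0.078y^2+0.016y^3+\dots \tag{3}
$$

At 13 K and 4 T, $y=0.372$, so that $TU^{\rm SW}=85.0\,\kappa$. The calorimetric input therefore reads

$$
13\,U(13)=85.0\,\kappa_{\rm app}=0.0948\,\mu_B. \tag{4}
$$

Omitting $NM$, as in the scaling analysis of Ref. [4], would change this by 1%. The spin-wave share of the reduction at this point is $\eta=\kappa/\kappa_{\rm app}=(D_{\rm app}/D)^{3/2}$.

We now bring in the magnetization. To avoid the extrapolation to $T=0$, we use the increments

$$
m_1=m(10)-m(5),\qquad m_2=m(15)-m(10),\qquad r=m_2/m_1 .
$$

A power law has $r=(3^\alpha-2^\alpha)/(2^\alpha-1)$. Table I compares the resulting values with the spin-wave ratio $r_{\rm SW}$, which does not depend on $D$. Integrating Eq. (2) twice by parts gives

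$$
Q\equiv\int_5^{15}\bigl(5-|T-10|\bigr)\frac{U(T)}{T}\,dT=m_2-m_1 . \tag{5}
$$

Thus $Q$ is a positively weighted measure of the field-induced reduction of $C$ between 5 and 15 K.

Write $m=m^{\rm SW}+m^{X}$, where $X$ stands for everything other than the term (1). The first bound is as follows.

*If $r>1$ and the moment of $X$ does not increase between 5 and 10 K, then, for any $D$,*

$$
\frac{Q^{\rm SW}}{Q}\leq\frac{r_{\rm SW}-1}{r-1}. \tag{6}
$$

Indeed, the hypothesis $m_1^X\geq0$ means $m_1^{\rm SW}\leq m_1$. Since $r_{\rm SW}>1$, Eq. (5) gives

$$
Q^{\rm SW}=(r_{\rm SW}-1)\,m_1^{\rm SW}\leq(r_{\rm SW}-1)\,m_1=\frac{r_{\rm SW}-1}{r-1}\,Q .
$$

The right-hand side of Eq. (6) is 0.43, 0.29 and 0.34 at 3, 4 and 5 T. Hence $Q^X>0$: the field also lowers the specific heat of $X$, and $X$ gives most of the reduction. A compensating term would have $Q^X\leq0$ and is excluded.

This conclusion holds for any $\alpha>2.1$. To remove it at 4 T, the 10 K point would have to miss the power law by 14% of the whole variation between 5 and 15 K. The other way out is a subsystem that gains moment on warming. For $D=15$ meV Å$^2$ the gain would have to be at least $0.71\,m_1^{\rm SW}=0.017\,\mu_B$.

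The Schottky term of Ref. [4] offers no such escape. A two-level center with splitting $\Delta$ and weight $W=\partial\Delta/\partial H$ contributes

$$
m=Wf(\Delta/T),\qquad TU=W\,w(\Delta/T), \tag{7}
$$

$$
f(x)=\frac1{e^x+1},\qquad w(x)=-s'(x)=\frac{x\,[x\tanh(x/2)-2]}{4\cosh^2(x/2)},
$$

where $s(x)=x^2/[4\cosh^2(x/2)]$ is the Schottky function. The function $w$ is negative below $x=2.399$ and positive above, with a maximum of 0.133.

The centers of Ref. [4] have $W>0$ and $\Delta<11$ K up to 5 T. They therefore have $m_1^X>0$, and $U^X<0$ throughout the window. Whatever their number and the value of $D$, they make $r$ smaller than $r_{\rm SW}$, whereas the measured $r$ is larger.

A stronger bound follows when $X$ consists of independent excitations whose energies do not decrease with the field. We then have

$$
m^X(T)=\sum_jW_j\,f(\Delta_j/T),\qquad W_j\geq0, \tag{8}
$$

where the sum may be an integral. This form covers any distribution of two-level centers. It also covers Bose modes of any dispersion, including localized or hybridized ones, because

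$$
\frac1{e^x-1}=\sum_{k\geq0}2^kf(2^kx).
$$

This identity follows by iterating $1/(e^x-1)=f(x)+2/(e^{2x}-1)$. The second bound is as follows.

*Suppose that Eq. (8) holds at 4 T. Then, whatever the $W_j$ and $\Delta_j$,*

$$
\begin{aligned}
r\geq3.2\ \ (\alpha\geq3.35)&\quad\Longrightarrow\quad \eta\leq0.164,\quad D\geq3.34\,D_{\rm app},\\
r\geq2.7\ \ (\alpha\geq3.0)&\quad\Longrightarrow\quad \eta\leq0.258,\quad D\geq2.46\,D_{\rm app}.
\end{aligned} \tag{9}
$$

The first line applies to the reported exponent. The second allows for a sizeable error in it.

The derivation uses the classical method for moment problems [11], in which one kernel is bounded pointwise by another. The inequality we need is

$$
v(\Delta)\equiv f(\Delta/15)-(1+r_0)f(\Delta/10)+r_0f(\Delta/5)\leq c\,w(\Delta/13),\qquad 0\leq\Delta\leq300, \tag{10}
$$

for $(r_0,c)=(3.2,\,0.075)$ and for $(r_0,c)=(2.7,\,0.09)$.

Assume Eq. (10) for the moment. If $r\geq r_0$, then $m_2-r_0m_1\geq0$. Separating the spin waves and using Eqs. (7) and (8),

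$$
r_0m_1^{\rm SW}-m_2^{\rm SW}\leq\sum_jW_j\,v(\Delta_j)\leq c\sum_jW_j\,w(\Delta_j/13)=13c\,\bigl[U(13)-U^{\rm SW}(13)\bigr]. \tag{11}
$$

With Table I and Eq. (4), this becomes

$$
\eta\leq\frac{85.0\,c}{21.25\,r_0-35.33+85.0\,c}, \tag{12}
$$

which gives Eq. (9).

It remains to prove Eq. (10). Put $t=\Delta/60$ and $x=\Delta/13$. The increments of a single center of unit weight are

$$
f_1=f(6t)-f(12t)=\frac{\tanh3t}{2\cosh6t},\qquad f_2=f(4t)-f(6t)=\frac{\sinh t}{2\cosh2t\,\cosh3t}.
$$

It follows that

$$
v=f_1\,(\rho-r_0),\qquad \rho=\frac{f_2}{f_1}=\frac{q^2-3}{q+1},\qquad q=2\cosh(\Delta/30), \tag{13}
$$

and $\rho$ increases with $\Delta$. We consider three ranges.

(i) For $0<\Delta\leq31.2$, we have $\rho\leq1.705$, so $v\leq-0.995f_1$. Also $-w\leq x/[2\cosh^2(x/2)]$. Concavity of $\tanh$ gives $\tanh(3t)/x\geq\tanh(1.56)/2.4>0.381$. Moreover,

$$
\cosh6t\leq e^{6t-x}\cosh x\leq2e^{0.72}\cosh^2(x/2).
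$$

Together these give $f_1\geq0.0927\,(-w)$. Since $c\leq0.09$, we obtain $cw\geq-0.971f_1\geq v$. At $\Delta=0$ both sides vanish.

(ii) For $31.2\leq\Delta\leq40$, we have $\rho<2.67$ and $x\geq2.4$. Hence $v\leq0\leq w$.

(iii) For $\Delta\geq40$, put $z=e^{-\Delta/30}\leq0.264$. The elementary inequalities

$$
f(\Delta/15)\leq z^2-z^4+z^6,\qquad f(\Delta/10)\geq z^3-z^6,\qquad f(\Delta/5)\leq z^6
$$

give

$$
v\leq z^2[1-(1+r_0)z]-z^4[1-2(1+r_0)z^2]\leq z^2[1-(1+r_0)z].
$$

Maximizing $z^p[1-(1+r_0)z]$ over $z$ then yields, for every $p\geq0$,

$$
v\leq V_p(\Delta)\equiv\frac1{p+1}\left[\frac{p}{(p+1)(1+r_0)}\right]^pe^{(p-2)\Delta/30}, \tag{14}
$$

with $V_0=e^{-\Delta/15}$.

Next, $w$ is log-concave for $x\geq2.4$. Its factors $x$ and $\cosh^{-2}(x/2)$ are log-concave. Its last factor, $x\tanh(x/2)-2$, is positive and concave there, since its second derivative is $[1-(x/2)\tanh(x/2)]/\cosh^2(x/2)<0$.

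Consequently $\ln(V_p/w)$ is convex in $\Delta$, and on any interval it is largest at an end point. Five intervals suffice. The entries below are the values at their two ends.

| $\Delta$ (K) | $p$ | $w(\Delta/13)$ | $V_p/w$, $r_0=3.2$ | $V_p/w$, $r_0=2.7$ |
|---|---|---|---|---|
| 40, 48 | 3 | 0.1044, 0.1325 | 0.052, 0.053 | 0.076, 0.078 |
| 48, 57 | 2 | 0.1325, 0.1214 | 0.063, 0.069 | 0.082, 0.089 |
| 57, 75 | 1 | 0.1214, 0.0668 | 0.073, 0.073 | 0.083, 0.083 |
| 75, 100 | 1/2 | 0.0668, 0.0199 | 0.066, 0.063 | 0.070, 0.068 |
| 100, 300 | 0 | 0.0199, $4.62\times10^{-8}$ | 0.064, 0.045 | 0.064, 0.045 |

All ratios are below 0.075 and 0.09, respectively. This completes the proof of Eq. (10).

With $D_{\rm app}=15$ meV Å$^2$, the first line of Eq. (9) gives $D\geq50$ meV Å$^2$. At the lower end of the quoted uncertainty it gives 40 meV Å$^2$. The bound is nearly optimal. A single level at 65 K has $v/w=0.0683$, and with a suitable weight it satisfies both Eq. (4) and $r=3.2$ for $D=3.53\,D_{\rm app}$. No argument from these two inputs can therefore improve it by more than 6%.

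A small zero-field gap does not change the conclusion. Take a gap of 3.4 K, the Zeeman energy of the 2.5 T needed to saturate the crystal [4]. The spin-wave coefficients 21.25, 35.33 and 85.0 become 14.51, 27.29 and 79.8. Equation (6) then gives 0.39, and Eq. (11) gives $D\geq37$ meV Å$^2$.

The same inequalities tell us what $X$ must look like. By Eq. (13), $v$ is positive for $r_0=3.2$ only above 44 K, so Eq. (11) requires levels above that energy. If these belong to two-level centers, then

$$
\sum_jW_j\geq\frac{0.0948\,(1-\eta)}{0.133}\geq0.59\,\mu_B .
$$

For centers with moments $\pm\mu_j$ in their two states, $W_j=2\mu_j$. They must therefore carry about $0.3\,\mu_B$ per formula unit or more, which is too much for a dilute impurity.

The lattice correction to the magnon band is also too small. For nearest-neighbor exchange it multiplies $U^{\rm SW}$ by $1+(3k_BTa^2/16D)\,\Phi/\psi$ [12]. This factor is about 1.15, while $U/U^{\rm SW}$ exceeds 6.

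The Pr ions are the natural candidate. Pr$^{3+}$ is a non-Kramers ion, and its ground multiplet splits into nine singlets at the perovskite A site [9]. We describe the lowest two by the form that Hemberger *et al.* used for PrMnO$_3$ [7], with a static Mn molecular field $H_{\rm int}$ as in Ref. [4]:

$$
\mathcal H=-\tfrac12\Delta_{\rm cf}\,\sigma^x-\tfrac12b\,\sigma^z,\qquad b=2\mu_\parallel(H+H_{\rm int}).
$$

Here $\mu_\parallel$ is the matrix element of the moment along the field. The splitting and the ground-state moment are

$$
\Delta=\sqrt{\Delta_{\rm cf}^2+b^2},\qquad \mu=\mu_\parallel\,\frac b\Delta,\qquad \frac{\partial\Delta}{\partial H}=2\mu . \tag{15}
$$

The last relation fixes the amplitude of the Pr term without knowledge of $\mu_\parallel$ or $H_{\rm int}$. If the excess saturation moment belongs to this pair, the total weight is $W=2\times0.5\,\mu_B=1\,\mu_B$.

Only $\Delta$ and $D$ remain unknown. At 4 T, Eq. (4) and the measured $r=3.28$ give

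$$
w(\Delta/13)=0.0948\,(1-\eta),\qquad f_2-3.28f_1=0.0384\,\eta . \tag{16}
$$

For $\eta\geq0$, the second equation requires $\Delta>44$ K, and the first then requires $\Delta>65$ K. Both left-hand sides decrease in that range, so the two equations give values of $\eta$ that vary in opposite directions. The solution is therefore unique. At 70 K the left-hand sides are 0.0816 and 0.00542, and we find

$$
\Delta\approx70\ {\rm K},\qquad \eta\approx0.14,\qquad D\approx55\ \text{meV Å}^2 . \tag{17}
$$

Varying $D_{\rm app}$ from 12 to 18 meV Å$^2$ moves $\Delta$ from 60 to 77 K and $D$ from 45 to 68 meV Å$^2$. If a quarter of the Pr moment came from higher singlets, $\Delta$ would fall to about 62 K and $D$ would be unchanged. No neutron result entered Eq. (16), yet the stiffness lies between the values 48 and 60 meV Å$^2$ of Refs. [6] and [5].

Equation (17) can be tested against the other observations of Ref. [4]. For this we hold $\mu=0.625\,\mu_B$ per Pr ion constant, so that $\Delta\approx(66.7+0.84H)$ K with $H$ in tesla.

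First, consider the excess specific heat. It was defined as the spin-wave reduction calculated with $D_{\rm app}$, minus the measured reduction. In the present model it equals

$$
\Delta C_{\rm excess}=(1-\eta)\,\Delta C^{\rm SW}_{\rm app}-0.8R\left[s\!\left(\frac{\Delta(0)}T\right)-s\!\left(\frac{\Delta(H)}T\right)\right]. \tag{18}
$$

Table II shows a bell-shaped curve. Its height grows with the field, and its maximum moves slightly upward, from about 6 to 7 K. These are the three features reported in Ref. [4]. They appear here without any level near 10 K.

Second, the Pr term imitates spin waves over a limited range. By Eqs. (3) and (7), it simulates a coefficient $\kappa\psi=W\Delta^{-3/2}x^{3/2}w(x)$, with $x=\Delta/T$. The function $x^{3/2}w$ stays between 1.02 and 1.13 from 13 to 17 K, but falls to 0.11 at 7 K. This explains why spin-wave scaling works at the highest temperatures studied and fails below.

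Third, the zero-field Pr term is 0.1 mJ mol$^{-1}$ K$^{-1}$ at 4 K and 375 mJ mol$^{-1}$ K$^{-1}$ at 10 K. Matching $\beta T^3+\delta T^{3/2}$ at these two temperatures adds 0.50 mJ mol$^{-1}$ K$^{-4}$ to $\beta$. A true Debye temperature of 325–400 K then appears as 231–246 K, consistent with the low value reported. The same matching lowers $\delta$ from its true value 3.3 to about $-0.7$ mJ mol$^{-1}$ K$^{-5/2}$, so that the spin-wave term is hidden.

The single-splitting model has limits that the bounds (6) and (9) do not share. It neglects the dynamic coupling of Pr and Mn. It predicts $\alpha\approx3.55$ at 5 T, against 3.35 measured, and 3.25 at 3 T, against 2.7. The latter field is barely above saturation, but we have not accounted for the difference. The zero-field term is also more strongly curved between 4 and 10 K than the two-term form above. A point-by-point fit would probably need the spread of splittings expected from Pr/Ca disorder.

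The assignment of $X$ to Pr is thus an inference, and it can be checked. The moment $2.1\,\mu_B$ found in PrMnO$_3$ [7] suggests $\mu_\parallel=1.2$–$2.1\,\mu_B$, depending on orientation. Equation (15) then gives $\Delta_{\rm cf}\approx60$–67 K. This is about three times the splitting in PrMnO$_3$, but close to the first level of PrGaO$_3$, near 5 meV [10]. Spectroscopy should find a nearly flat Pr level near 6 meV, rising by about 0.07 meV per tesla. The Pr part of $\partial C/\partial H$ should change sign near $\Delta/2.4\approx30$ K.

We do not claim to settle the case of Pr$_{0.7}$Ca$_{0.3}$MnO$_3$. Its apparent stiffness falls from 28 meV Å$^2$ at 5.5 K to 22 meV Å$^2$ at 12 K [3], which is the trend expected from an activated term. A level at 70 K, however, contributes almost nothing at 5.5 K, so lower levels would be needed there.

In conclusion, the specific heat and the magnetization reported for Pr$_{0.8}$Ca$_{0.2}$MnO$_3$ cannot both be described by soft spin waves and a compensating Schottky term. Under the stated positivity conditions, most of the field-induced reduction comes from other excitations, and the stiffness is more than three times its apparent value. These bounds rest on the published fit parameters, and they can be applied directly to raw data. A Pr singlet pair near 70 K has the required weight, explains the main calorimetric anomalies, and brings the thermodynamic stiffness into line with neutron scattering.

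## Tables

**TABLE I.** Exponents from Ref. [4], the corresponding ratios $r$, the spin-wave increments from Eq. (1), and the bound (6). The increments follow from ${\rm Li}_{3/2}(e^{-y})=2.6124-3.5449\sqrt y+1.4604y-0.1039y^2+0.0042y^3+0.0004y^4-\dots$

| $H$ (T) | $\alpha$ | $r$ | $m_1^{\rm SW}/\kappa$ | $m_2^{\rm SW}/\kappa$ | $r_{\rm SW}$ | Bound on $Q^{\rm SW}/Q$ |
|---|---|---|---|---|---|---|
| 3 | 2.7 | 2.35 | 25.16 | 39.72 | 1.58 | 0.43 |
| 4 | 3.4 | 3.28 | 21.25 | 35.33 | 1.66 | 0.29 |
| 5 | 3.35 | 3.20 | 18.16 | 31.72 | 1.75 | 0.34 |

**TABLE II.** Apparent excess specific heat from Eq. (18), in mJ mol$^{-1}$ K$^{-1}$. The demagnetizing field is omitted, as in the scaling analysis of Ref. [4].

| $T$ (K) | 4 | 5 | 6 | 7 | 8 | 10 | 13 |
|---|---|---|---|---|---|---|---|
| 3 T | 56 | 64 | 68 | 67 | 61 | 35 | −4 |
| 9 T | 125 | 153 | 172 | 177 | 166 | 104 | −3 |

## References

1. J. M. D. Coey, M. Viret and S. von Molnár, Adv. Phys. **48**, 167 (1999).
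2. M. Roy, J. F. Mitchell, A. P. Ramirez and P. Schiffer, Phys. Rev. B **62**, 13876 (2000).
3. M. Roy, J. F. Mitchell, A. P. Ramirez and P. Schiffer, Philos. Mag. B **81**, 417 (2001).
4. A. Wahl, V. Hardy, C. Martin and Ch. Simon, Eur. Phys. J. B **26**, 135 (2002); arXiv:cond-mat/0203365.
5. R. Kajimoto *et al.*, Phys. Rev. B **69**, 054433 (2004); arXiv:cond-mat/0306631.
6. M. Hennion *et al.*, Phys. Rev. Lett. **94**, 057006 (2005); arXiv:cond-mat/0408611.
7. J. Hemberger *et al.*, Phys. Rev. B **69**, 064418 (2004).
8. J.-G. Cheng *et al.*, J. Phys.: Condens. Matter **17**, 5869 (2005).
9. P. Novák *et al.*, J. Phys.: Condens. Matter **25**, 446001 (2013); arXiv:1306.5948.
10. A. Podlesnyak *et al.*, J. Phys.: Condens. Matter **6**, 4099 (1994).
11. S. Karlin and W. J. Studden, *Tchebycheff Systems* (Interscience, New York, 1966).
12. F. J. Dyson, Phys. Rev. **102**, 1230 (1956).
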